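\documentclass[a4paper,11pt,abstract=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{The squeezing cost of Gaussian channels\\ and of approximate state preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Idel, Lercher and Wolf showed that a function $G$ of the covariance matrix gives the least single-mode squeezing with which one copy of a Gaussian state can be prepared exactly. We strengthen this in two directions. First, we determine the optimal fidelity for preparing any multimode Gaussian state on any squeezing budget, allowing adaptive Gaussian measurements and postselection. The formula is single-letter and exact for every finite number of copies. Second, we show that the squeezing cost of every Gaussian channel equals $G$ of its output on the vacuum, with an exponential strong converse. We also prove that $G$ is additive and everywhere continuous, and we find the cost for other elementary squeezers. This answers three of their open questions.
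\end{abstract}

\tableofcontents

\section{Introduction}
Interferometers, displacements and homodyne detectors are cheap in quantum optics, whereas squeezing needs a nonlinear medium. One would therefore like to know how little squeezing suffices for a given task.

Idel, Lercher and Wolf \cite{ILW} charge $|s|$ for the single-mode squeezer $\diag(e^s,e^{-s})$. Let $f(P)$ be the sum of the squeezing parameters of the pure Gaussian state with covariance matrix $P$. Their main theorem says that producing the covariance matrix $\gamma$ costs
\begin{align}
G(\gamma):=\min\{f(P)\mid P\le\gamma,\ P\text{ pure}\}. \label{eq:G}
\end{align}
They also show that a Gaussian unitary with symplectic matrix $S$ costs $f(SS^T)$. Both results concern a single copy and tolerate no error. They ask whether $G$ is additive, whether it is continuous on the boundary of its domain, and what replaces it for other elementary squeezers \cite[Section 7.3]{ILW}.

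Later work on squeezing and nonclassicality has produced monotones under linear optics with feed-forward \cite{Yadin}, limits on distillation \cite{Lami18,Jee} and upper bounds on conversion rates \cite{Ferrari}. For entanglement, Gao and Adesso have recently determined the cost of Gaussian states and channels \cite{GA1}, the closest separable state and the strong converse exponent of dilution \cite{GA2}. To our knowledge, the corresponding problems for squeezing and the three questions above have remained open. This paper solves them.

Let us give an overview. Our protocols may choose each operation according to all earlier measurement results, so their outputs need not be Gaussian. The first part of the main theorem (Theorem \ref{thm:main}) states that with total squeezing at most $Nc$, the best fidelity with $N$ copies of the $n$-mode Gaussian state $\rho_\gamma$ is exactly $e^{-NE(\gamma,c)}$, where
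\begin{align}
E(\gamma,c):=\min\Big\{\frac12\log\det\frac{P+Q}{2}\ \Big|\ P\le\gamma,\ f(Q)\le c,\ P,Q\text{ pure}\Big\}. \label{eq:E}
\end{align}
This holds for every $N$. For $c<G(\gamma)$ we show
\begin{align*}
E(\gamma,c)\ge n\log\cosh\frac{G(\gamma)-c}{n}>0,
\end{align*}
while $E(\gamma,c)=0$ for $c\ge G(\gamma)$. The cost found in \cite{ILW} is thus the point at which the curve reaches fidelity one.

The second part concerns an arbitrary Gaussian channel $\gamma\mapsto X\gamma X^T+Y$. The least squeezing that implements it on all inputs is
\begin{align*}
G(XX^T+Y).
\end{align*}
States ($X=0$) and unitaries ($Y=0$) are special cases. With a smaller budget per use, the error in simulating many uses tends to its maximum exponentially fast. The remaining parts treat mean costs and show that Gaussian catalysts do not help.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:math} we prove that $G$ is additive, strongly superadditive and locally H\"older continuous with optimal exponent $1/2$. Section \ref{sec:op} contains the main theorem and its versions for other squeezers, and Section \ref{sec:calc} gives closed formulas in examples. In Section \ref{sec:disc} we compare our methods with earlier ones and list what remains open.

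\section{Preliminaries}\label{sec:prelim}
The facts on Gaussian states and channels used without proof can be found in \cite{Weedbrook,Serafini}, and those on matrices in \cite{Bhatia}.

\subsection{Phase space, states and channels}
The quadratures $\hat x=(\hat q_1,\dots,\hat q_n,\hat p_1,\dots,\hat p_n)^T$ of $n$ modes satisfy $[\hat x_j,\hat x_k]=iJ_{jk}$ with $J=\left(\begin{smallmatrix}0&\id\\-\id&0\end{smallmatrix}\right)$. Direct sums over groups of modes are understood after reordering coordinates. A \emph{covariance matrix} is a real symmetric $\gamma\ge iJ$. The centred Gaussian state $\rho_\gamma$ is defined by $\tr(\rho_\gamma e^{i\xi^T\hat x})=e^{-\xi^T\gamma\xi/4}$, so the vacuum $\ket0$ has $\gamma=\id$.

The Weyl operator $W_\xi$ displaces $\hat x$ by $\xi$, and $\ket x:=W_x\ket0$ is a coherent state. A symplectic matrix $S$ defines a unitary with $U_S^*\hat xU_S=S\hat x$, called \emph{passive} if $S$ is orthogonal. A \emph{Gaussian channel} $\Phi$ from $m$ to $n$ modes is given by real matrices $X$ and $Y=Y^T$ through
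\begin{align}
\tr\big(\Phi(\rho)e^{i\xi^T\hat x}\big)=\tr\big(\rho\, e^{i\xi^TX\hat x}\big)e^{-\xi^TY\xi/4},\qquad Y+iJ-iXJX^T\ge0. \label{eq:channel}
\end{align}
Its output on the vacuum has covariance matrix $\gamma_\Phi:=XX^T+Y$. We omit constant displacements, since they will be free. The fidelity is $\Fid(\rho,\sigma):=\|\sqrt\rho\sqrt\sigma\|_1^2$.

\subsection{Pure states and their squeezing}
The covariance matrices of pure Gaussian states form the set $\Pi(n)$ of positive definite symplectic matrices. We write $\psi_P$ for the centred state vector belonging to $P\in\Pi(n)$. By Williamson's theorem, every covariance matrix $\gamma$ dominates some $P\in\Pi(n)$. For each such $P$,
\begin{align}
\rho_\gamma=\int W_\xi\proj{\psi_P}W_\xi^*\,\mathrm d\nu(\xi), \label{eq:mix}
\end{align}
where $\nu$ is the centred normal law with covariance $(\gamma-P)/2$.

The eigenvalues of $P\in\Pi(n)$ are $e^{\pm2r_j}$ with $r_1\ge\dots\ge r_n\ge0$. We put $r(P):=(r_1,\dots,r_n,0,0,\dots)$ and $f(P):=\sum_jr_j$. The sets $\{P\in\Pi(n)\mid P\le\gamma\}$ and $\{Q\in\Pi(n)\mid f(Q)\le c\}$ are compact, so the minima \eqref{eq:G} and \eqref{eq:E} exist. By the Euler decomposition, $P^{1/2}$ is a product of passive transformations and single-mode squeezers with parameters $r_j$.

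Write $u\prec_wv$ if $\sum_{j\le k}u_j\le\sum_{j\le k}v_j$ for all $k$. For symplectic $S$, Horn's inequality for the singular values of the product $SQ^{1/2}$ reads
\begin{align}
r(SQS^T)\prec_w r(SS^T)+r(Q). \label{eq:horn}
\end{align}
With $t:=r(Q^{-1/2}PQ^{-1/2})$ we have
\begin{align}
D(P,Q):=\frac12\log\det\frac{P+Q}2=\sum_j\log\cosh t_j=-\log|\langle\psi_P|\psi_Q\rangle|^2. \label{eq:D}
\end{align}

Let $\pi(n)$ be the space of real symmetric matrices that anticommute with $J$. Their spectra are symmetric about zero. Every real symmetric $K$ has the orthogonal decomposition $K=K^p+K^a$, where $K^p:=(K+JKJ^T)/2$ commutes with $J$ and $K^a\in\pi(n)$. The Cayley transform $\Ca(K):=(\id+K)(\id-K)^{-1}$ is an order isomorphism from $\{-\id<K<\id\}$ onto the positive definite matrices, and $\Ca(K)\in\Pi(n)$ exactly when $K\in\pi(n)$ \cite[Appendix A]{ILW}. Hence
\begin{align}
\{P\in\Pi(n)\mid P\le\gamma\}=\{\Ca(H)\mid H\in\pi(n),\ H\le\Ca^{-1}(\gamma)\}. \label{eq:cayley}
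\end{align}
The Cayley transform also gives the Bargmann form of a pure state. If $\Ca^{-1}(Q)=H=\left(\begin{smallmatrix}H_1&H_2\\H_2&-H_1\end{smallmatrix}\right)$, put $Z:=H_1+iH_2$. For $x=(q,p)$ and $\alpha:=(q+ip)/\sqrt2$,
\begin{align}
\langle x|\psi_Q\rangle=\langle0|\psi_Q\rangle\,e^{-|\alpha|^2/2+\bar\alpha^TZ\bar\alpha/2},\qquad x^THx=\bar\alpha^TZ\bar\alpha+\alpha^T\bar Z\alpha. \label{eq:bargmann}
\end{align}

\subsection{The geometric mean}
For positive definite $A,B$ let $A\#_tB:=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$.
\begin{prop}[\cite{KuboAndo}]\label{prop:mean}
For $t\in[0,1]$, the mean $\#_t$ commutes with invertible congruences and is monotone in both arguments. Moreover, $A\#_{1/2}B=B\#_{1/2}A$ and
\begin{align*}
A\#_tB\le(1-t)A+tB,\qquad A\#_tB+A'\#_tB'\le(A+A')\#_t(B+B').
\end{align*}
\end{prop}
We call a set \emph{geodesically convex} if it is closed under $\#_t$ for all $t\in[0,1]$. The set $\Pi(n)$ is an example, because it is closed under real powers and symplectic congruences.

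\section{Mathematical properties of the measures}\label{sec:math}
We first study $G$ and $E$ as functions of matrices.

\subsection{Convexity}
\begin{lem}\label{lem:geo}
Let $P_0,P_1,Q_0,Q_1$ be positive definite and $t\in[0,1]$. Put $P_t:=P_0\#_tP_1$ and $Q_t:=Q_0\#_tQ_1$. Then
\begin{align}
\log\det(P_t+Q_t)\le(1-t)\log\det(P_0+Q_0)+t\log\det(P_1+Q_1). \label{eq:logdet}
\end{align}
If $P_0,P_1\in\Pi(n)$, then $r(P_t)\prec_w(1-t)r(P_0)+tr(P_1)$, and hence $f(P_t)\le(1-t)f(P_0)+tf(P_1)$.
\end{lem}
\begin{proof}
For \eqref{eq:logdet}, take determinants in the last inequality of Proposition \ref{prop:mean}. For $k\le n$ we have $\sum_{j\le k}r_j(P)=\frac12\log\|\wedge^kP\|$. Exterior powers commute with products and with powers of positive matrices, so $\wedge^kP_t=(\wedge^kP_0)\#_t(\wedge^kP_1)$. By monotonicity, this is at most $\|\wedge^kP_0\|^{1-t}\|\wedge^kP_1\|^t\,\id$.
\end{proof}

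\begin{prop}\label{prop:convex}
$G$ is convex and $E$ is jointly convex.
\end{prop}
\begin{proof}
If $P_0\le\gamma_0$ and $P_1\le\gamma_1$, then $P_t\le(1-t)\gamma_0+t\gamma_1$. Now apply Lemma \ref{lem:geo} to minimisers at the two end points.
\end{proof}
The convexity of $G$ was proved differently in \cite{ILW}.

\subsection{Continuity properties}
\begin{thm}\label{thm:cont}
Let $\gamma,\gamma'$ be $n$-mode covariance matrices with $e^{-\delta}\gamma\le\gamma'\le e^\delta\gamma$ and $0<\delta\le1/10$. Then
\begin{align*}
|G(\gamma)-G(\gamma')|\le2n\sqrt\delta.
\end{align*}
In particular, $G$ is continuous everywhere. The exponent $1/2$ is optimal already for $n=2$.
\end{thm}
\begin{proof}
Let $P$ attain $G(\gamma')$ and put $\varepsilon:=\delta/2$. The covariance matrix $P^{-1/2}\gamma P^{-1/2}$ is at least $e^{-\delta}\id$, so its inverse Cayley transform $K$ satisfies $-\varepsilon\id\le K<\id$. By \eqref{eq:cayley}, $K$ dominates an element of $\pi(n)$. Hence $M:=K^p$ satisfies $0\le M<\id$. Conjugation with $J$ gives $M\pm K^a\ge-\varepsilon\id$, so that
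\begin{align*}
K^a=(M+\varepsilon\id)^{1/2}\,T\,(M+\varepsilon\id)^{1/2}\qquad\text{with }T\in\pi(n),\ \|T\|\le1.
\end{align*}
Put $H:=K^a-M^{1/2}TM^{1/2}\in\pi(n)$. Then $K-H=M^{1/2}(\id+T)M^{1/2}\ge0$. Since $\|(M+\varepsilon\id)^{1/2}-M^{1/2}\|\le\sqrt\varepsilon$, we also have
\begin{align*}
\|H\|\le\sqrt\varepsilon\,(\sqrt{1+\varepsilon}+1)\le\tfrac32\sqrt\delta.
\end{align*}
With $\artanh u\le u/(1-u^2)$, this gives $f(\Ca(H))\le n\artanh\|H\|\le2n\sqrt\delta$. As $P^{1/2}\Ca(H)P^{1/2}\le\gamma$, inequality \eqref{eq:horn} yields $G(\gamma)\le G(\gamma')+2n\sqrt\delta$. The hypothesis is symmetric in $\gamma$ and $\gamma'$, so the bound follows.

For optimality, let $0<s<1/4$ and $\gamma_s:=\Ca(K_s)$ with
\begin{align*}
K_s:=\begin{pmatrix}1/2&s&0&0\\s&0&0&0\\0&0&1/2&-s\\0&0&-s&0\end{pmatrix}.
\end{align*}
Since $K_s^p=\diag(\frac12,0,\frac12,0)\ge0$, we have $\gamma_s\ge\Ca(K_s^a)$, so $\gamma_s$ is a covariance matrix. If $H\in\pi(2)$ and $H\le K_s$, then $\pm(H-K_s^a)\le K_s^p$, and so the second row of $H-K^a_s$ vanishes. Thus $\|H\|\ge s$, and $G(\gamma_s)\ge s$ by \eqref{eq:cayley}. On the other hand, $K_s\ge-2s^2\id$. For $\delta=2\artanh(2s^2)=O(s^2)$ this gives $e^\delta\gamma_s\ge\id$, hence $G(e^\delta\gamma_s)=0$.
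\end{proof}

\subsection{Additivity properties}
\begin{thm}\label{thm:add}
Let the covariance matrix $\gamma$ have diagonal blocks $\gamma_A,\gamma_B$ with respect to a partition of the modes. Then
\begin{align}
G(\gamma)&\ge G(\gamma_A)+G(\gamma_B)=G(\gamma_A\oplus\gamma_B), \label{eq:addG}\\
E(\gamma_A\oplus\gamma_B,c)&=\min_{0\le c'\le c}\big[E(\gamma_A,c')+E(\gamma_B,c-c')\big]. \label{eq:addE}
\end{align}
Furthermore, $E(\gamma^{\oplus N},Nc)=NE(\gamma,c)$ for all $N\in\N$.
\end{thm}
The proof uses a midpoint argument which was applied to entanglement in \cite{MW,GA1}.
\begin{proof}
Let $T:=\id_A\oplus(-\id_B)$, which is passive. For pure $P$ put $\bar P:=P\#_{1/2}(TPT)$. Proposition \ref{prop:mean} gives $T\bar PT=\bar P$, so $\bar P=\bar P_A\oplus\bar P_B$ with pure blocks. If $P\le\gamma$, then $\bar P\le(\gamma+T\gamma T)/2=\gamma_A\oplus\gamma_B$. Both $f$ and $D$ are invariant under conjugation with $T$, so Lemma \ref{lem:geo} gives
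\begin{align*}
f(\bar P_A)+f(\bar P_B)\le f(P),\qquad D(\bar P_A,\bar Q_A)+D(\bar P_B,\bar Q_B)\le D(P,Q)
\end{align*}
for all pure $P,Q$. Applied to minimisers, this bounds $G(\gamma)$, $G(\gamma_A\oplus\gamma_B)$ and $E(\gamma_A\oplus\gamma_B,c)$ from below as claimed, with $c'=f(\bar Q_A)$. Direct sums of minimisers give the matching upper bounds. For the last claim, iterate \eqref{eq:addE} and note that an equal split of the budget is optimal by Proposition \ref{prop:convex}.
\end{proof}

\subsection{Bounds}
\begin{prop}\label{prop:bounds}
For an $n$-mode covariance matrix $\gamma$ and $c\ge0$, let $\Delta:=\max\{G(\gamma)-c,0\}$. Then
\begin{align*}
n\log\cosh(\Delta/n)\le E(\gamma,c)\le\log\cosh\Delta.
\end{align*}
\end{prop}
\begin{proof}
Let $(P,Q)$ be feasible in \eqref{eq:E} and let $t$ be as in \eqref{eq:D}. By \eqref{eq:horn}, $\sum_jt_j\ge f(P)-f(Q)\ge G(\gamma)-c$. The lower bound follows because $\log\cosh$ is convex and increasing on $[0,\infty)$. For the upper bound, let $P$ attain $G(\gamma)$. Take $Q=P$ if $\Delta=0$, and $Q=P^{c/G(\gamma)}$ otherwise. Then $\sum_jt_j=\Delta$, and we use $\cosh u\cosh v\le\cosh(u+v)$ for $u,v\ge0$.
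\end{proof}

\section{The operational meaning of the measures}\label{sec:op}
\subsection{Adaptive protocols and the main theorem}
\begin{dfn}
A \emph{protocol} maps a fixed number of input modes, possibly zero, to a fixed number of output modes in an almost surely finite number of steps. Each step is one of the following:
\begin{itemize}
\item[(O1)] appending modes in the vacuum;
\item[(O2)] drawing a classical random variable;
\item[(O3)] a passive unitary;
\item[(O4)] a single-mode squeezer $\diag(e^s,e^{-s})$, at the price $|s|$;
\item[(O5)] a displacement;
\item[(O6)] a destructive measurement of some modes, by homodyne detection or by projection onto the displaced copies of a pure Gaussian state.
\end{itemize}
The \emph{record} $\omega$ lists the results of the steps (O2) and (O6). Each step may depend measurably on the record so far. We write $\cost(\omega)$ for the sum of the prices paid. The protocol has \emph{budget} $c$ if $\cost(\omega)\le c$ for all $\omega$.
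\end{dfn}
Gaussian ancillas with $\gamma\ge\id$, classical noise and convex combinations arise from (O1), (O2) and (O5). Discarding a mode amounts to measuring it and ignoring the result. All operations of \cite{ILW} are therefore available.

\begin{thm}\label{thm:main}
Let $\gamma$ be a covariance matrix, let $\Phi$ be a Gaussian channel with $n$ output modes, and let $N\in\N$ and $c\ge0$.
\begin{enumerate}
\item[(a)] Let $\sigma$ be the output of a protocol without input, conditioned on any event of positive probability on which $\cost\le Nc$. Then
\begin{align*}
\Fid(\rho_\gamma^{\otimes N},\sigma)\le e^{-NE(\gamma,c)}.
\end{align*}
Some protocol with budget $Nc$ attains equality without conditioning.
\item[(b)] Some protocol with budget $G(\gamma_\Phi)$ implements $\Phi$ exactly. If $c<G(\gamma_\Phi)$, every channel $\Lambda$ implemented with budget $Nc$ satisfies
\begin{align*}
\frac12\|\Lambda-\Phi^{\otimes N}\|_\diamond\ge1-\Big(\cosh\frac{G(\gamma_\Phi)-c}{n}\Big)^{-nN/2}.
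\end{align*}
\item[(c)] Suppose a protocol receives a Gaussian catalyst $\rho_\beta$ and outputs $N+1$ possibly correlated groups of modes with covariance matrices $\gamma,\dots,\gamma,\beta$. Then its mean cost is at least $NG(\gamma)$.
\item[(d)] For $\varphi\in(0,1]$, let $c_N(\varphi)$ be the infimum of the mean costs of protocols without input whose output has fidelity at least $\varphi$ with $\rho_\gamma^{\otimes N}$. Then $c_N(\varphi)/N\to\varphi\,G(\gamma)$ as $N\to\infty$.
\end{enumerate}
\end{thm}
We prepare the proof with three statements. The first describes what a protocol can output, the second finds the best approximation among such outputs, and the third constructs a circuit for $\Phi$.

\subsection{Proof of the main theorem}
\begin{lem}\label{lem:branch}
Let a protocol start in a pure Gaussian state with covariance matrix $Q_0$. Given the record $\omega$, its output is a pure Gaussian state whose covariance matrix satisfies $f(Q(\omega))\le f(Q_0)+\cost(\omega)$. Steps other than (O4) increase no entry of the vector $r$.
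\end{lem}
\begin{proof}
Steps (O1), (O2), (O3) and (O5) leave $r$ unchanged. By \eqref{eq:horn}, step (O4) raises $f$ by at most $|s|$. For (O6) we argue as in \cite{ILW}. For each outcome, the unmeasured modes are in a pure Gaussian state. Its covariance matrix $Q'$ is the corresponding diagonal block of the previous matrix $Q$ minus a positive semidefinite matrix \cite{GC}. Weyl's monotonicity principle and Cauchy's interlacing theorem give $\lambda_j^\downarrow(Q')\le\lambda_j^\downarrow(Q)$, hence $r_j(Q')\le r_j(Q)$ for all $j$.
\end{proof}

For $\K\subset\Pi(n)$, let $\mathcal S(\K)$ be the set of states $\int W_d\proj{\psi_Q}W_d^*\,\mathrm d\mu(Q,d)$, where $\mu$ is any probability measure on $\K\times\R^{2n}$.

\begin{prop}\label{prop:key}
Let $\K\subset\Pi(n)$ be nonempty, compact and geodesically convex. For every covariance matrix $\gamma$,
\begin{align*}
\max_{\sigma\in\mathcal S(\K)}\Fid(\rho_\gamma,\sigma)=e^{-E_\K(\gamma)},\qquad E_\K(\gamma):=\min\{D(P,Q)\mid P\in\Pi(n),\ P\le\gamma,\ Q\in\K\}.
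\end{align*}
If $(P,Q)$ is a minimiser, the maximum is attained by $\rho_{\gamma-P+Q}$.
\end{prop}
\begin{proof}
Let $(P,Q)$ be a minimiser and let $\nu$ be as in \eqref{eq:mix}. Writing $\mathcal H$ for the Hilbert space of the modes, consider the unit vectors
\begin{align*}
\Psi:\xi\mapsto W_\xi\psi_P,\qquad\Xi:\xi\mapsto W_\xi\psi_Q
\end{align*}
in $L^2(\nu;\mathcal H)=\mathcal H\otimes L^2(\nu)$. They purify $\rho_\gamma$ and $\rho_{\gamma-P+Q}\in\mathcal S(\K)$, and $\langle\Psi|\Xi\rangle=\langle\psi_P|\psi_Q\rangle$. By Uhlmann's theorem \cite{Uhlmann}, the fidelity is the supremum of the squared overlaps of purifications. Hence $\Fid(\rho_\gamma,\rho_{\gamma-P+Q})\ge e^{-E_\K(\gamma)}$.

It remains to show that $\Fid(\rho_\gamma,\sigma)\le e^{-E_\K(\gamma)}$ for all $\sigma\in\mathcal S(\K)$.

\emph{First step: reductions.} We may assume that $\gamma>P_0$ for some $P_0\in\Pi(n)$. Indeed, $\gamma+\varepsilon\id$ has this property, and $\rho_{\gamma+\varepsilon\id}\to\rho_\gamma$ in trace norm as $\varepsilon\downarrow0$. The minimisers for $\gamma+\varepsilon\id$ stay in a compact set and their limit points are feasible for $\gamma$, so $\liminf_{\varepsilon\downarrow0}E_\K(\gamma+\varepsilon\id)\ge E_\K(\gamma)$. The inequality thus passes to the limit.

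A symplectic congruence applied to both $\gamma$ and $\K$ preserves the hypotheses and the claim, so we may also assume $P=\id$. Put $E:=E_\K(\gamma)$, $K:=\Ca^{-1}(\gamma)\ge0$ and $H:=\Ca^{-1}(Q)$.

\emph{Second step: optimality of $P$.} Let $H'\in\pi(n)$ with $H'\le K$. For $s\in[0,1]$ we have $sH'\le K$, so $\Ca(sH')$ is pure and at most $\gamma$. Using $(\id+Q)^{-1}=(\id-H)/2$ and $\tr H'=0$, we find
\begin{align*}
0\le\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}D(\Ca(sH'),Q)=\tr\big((\id+Q)^{-1}H'\big)=-\frac12\tr(HH').
\end{align*}
The semidefinite program $\sup\{\tr(HH')\mid H'\in\pi(n),\ H'\le K\}$ therefore has value zero. It is strictly feasible, since $\Ca^{-1}(P_0)<K$. By strong duality \cite{VB}, its dual $\inf\{\tr(LK)\mid L\ge0,\ L^a=H\}$ has the same value and is attained. A dual optimiser satisfies $LK=0$, because $L,K\ge0$. Since $\gamma-\id=K(\gamma+\id)$, we have found a real symmetric $L$ with
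\begin{align}
L\ge0,\qquad L=L^p+H,\qquad L(\gamma-\id)=0. \label{eq:L}
\end{align}

\emph{Third step: a test operator.} Define
\begin{align*}
B:=\frac1{(2\pi)^n}\int_{\R^{2n}}e^{-x^TLx/2}\,\proj x\,\mathrm dx,
\end{align*}
so that $0\le B\le\id$. We claim that
\begin{align}
B\psi_Q=\kappa\ket0\qquad\text{for some }\kappa\ne0. \label{eq:Bpsi}
\end{align}
Let $e_k$, $k\in\N_0^n$, be the Fock basis, so that $\langle e_k|x\rangle=e^{-|\alpha|^2/2}\alpha^k/\sqrt{k!}$. When we insert \eqref{eq:bargmann} and \eqref{eq:L}, the terms $\bar\alpha^TZ\bar\alpha$ cancel and leave
\begin{align*}
\langle e_k|B\psi_Q\rangle=\frac{\langle0|\psi_Q\rangle}{(2\pi)^n\sqrt{k!}}\int\Big(\alpha^ke^{-\alpha^T\bar Z\alpha/2}\Big)\,e^{-|\alpha|^2-x^TL^px/2}\,\mathrm dx.
\end{align*}
The integral converges absolutely, since $L\ge0$ and $x\mapsto\langle e_k|x\rangle\langle x|\psi_Q\rangle$ is integrable. As $L^p$ commutes with $J$, the last factor and $\mathrm dx$ are invariant under $\alpha\mapsto e^{i\theta}\alpha$. The bracket is an entire function of $\alpha$, so its average over $\theta$ is its value at $\alpha=0$. That value is one for $k=0$ and zero otherwise, which proves \eqref{eq:Bpsi}.

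\emph{Fourth step: $B$ bounds the fidelity.} Put $b:=\langle\psi_Q|B\psi_Q\rangle$. By \eqref{eq:Bpsi} and \eqref{eq:D}, $b^2=|\kappa|^2e^{-E}>0$. For any vector $\phi$, the Cauchy--Schwarz inequality for the positive form of $B$ gives
\begin{align}
|\langle0|\phi\rangle|^2=|\kappa|^{-2}|\langle\psi_Q|B\phi\rangle|^2\le e^{-E}\,\frac{\langle\phi|B\phi\rangle}b. \label{eq:cs}
\end{align}
The measure $\nu$ is carried by the range of $\gamma-\id$, which lies in $\ker L$ by \eqref{eq:L}. For $\xi\in\ker L$ the weight $e^{-x^TLx/2}$ is invariant under $x\mapsto x+\xi$, so $W_\xi$ commutes with $B$. Hence $(B\otimes\id)\Xi=\kappa\Psi$ and $\langle\Xi|(B\otimes\id)\Xi\rangle=b$.

Embed $L^2(\nu)$ in an infinite-dimensional purifying space, and let $\Omega$ be any purification of $\sigma$ on it. As in \eqref{eq:cs}, we obtain $|\langle\Psi|\Omega\rangle|^2\le e^{-E}\langle\Omega|(B\otimes\id)\Omega\rangle/b$. Uhlmann's theorem now gives
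\begin{align}
\Fid(\rho_\gamma,\sigma)\le e^{-E}\,\frac{\tr(B\sigma)}b. \label{eq:fidB}
\end{align}

\emph{Fifth step: optimality of $Q$.} For $Q'\in\Pi(n)$, the Husimi density $(2\pi)^{-n}|\langle x|W_d\psi_{Q'}\rangle|^2$ is normal with mean $d$ and covariance $(\id+Q')/2$. A Gaussian integral gives
\begin{align}
\langle W_d\psi_{Q'}|BW_d\psi_{Q'}\rangle\le e^{-h(Q')},\qquad h(Q'):=\frac12\log\det\Big(\id+\frac12L^{1/2}(\id+Q')L^{1/2}\Big), \label{eq:h}
\end{align}
with equality for $d=0$. In particular, $b=e^{-h(Q)}$.

Fix $Q'\in\K$ and let $Q_t:=Q\#_tQ'\in\Pi(n)$ for $t\in\R$. With $\phi=\psi_{Q_t}$, inequality \eqref{eq:cs} becomes
\begin{align*}
D(\id,Q_t)-D(\id,Q)\ge h(Q_t)-h(Q)\qquad\text{for all }t\in\R.
\end{align*}
Both sides are smooth and vanish at $t=0$, so their derivatives at $t=0$ agree. This common derivative is nonnegative, because $Q_t\in\K$ for $t\in[0,1]$ and $Q$ minimises $D(\id,\cdot)$ on $\K$.

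On the other hand, $h(Q_t)\le(1-t)h(Q)+th(Q')$ for $t\in[0,1]$. For $L>0$ this is \eqref{eq:logdet} with $P_0=P_1=\id+2L^{-1}$, and for singular $L$ it follows by continuity. Hence
\begin{align*}
h(Q')-h(Q)\ge\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}h(Q_t)\ge0.
\end{align*}
By \eqref{eq:h}, every $\sigma\in\mathcal S(\K)$ thus satisfies $\tr(B\sigma)\le b$, and \eqref{eq:fidB} completes the proof.
\end{proof}

\begin{prop}\label{prop:circuit}
Let $\Phi$ be a Gaussian channel from $m$ to $n$ modes, and let $P\in\Pi(n)$ satisfy $P\le\gamma_\Phi$. There is a passive transformation $O$ of $m+3n$ modes such that the following circuit implements $\Phi$:
\begin{enumerate}
\item Append $3n$ vacuum modes and apply $U_O$.
\item Measure $\hat q_{n+1},\dots,\hat q_{3n}$, with result $y\in\R^{2n}$, and discard the last $m$ modes.
\item Apply $U_{P^{1/2}}$ to the first $n$ modes and displace them by $(\gamma_\Phi-P)^{1/2}y$.
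\end{enumerate}
\end{prop}
\begin{proof}
Split a real matrix $A=(A_q,A_p)$ into its position and momentum columns and put $\tilde A:=A_q-iA_p$. Then $A(\id+iJ)A^T=\tilde A\tilde A^*$. This has two consequences.

First, the positive semidefinite matrix in \eqref{eq:channel} can be written as
\begin{align*}
Y+iJ-iXJX^T=X'(\id+iJ)X'^T
\end{align*}
with a real $2n\times6n$ matrix $X'$. Taking real parts gives $X'X'^T=Y$.

Second, suppose that $A$ and $A'$ have the same size and $A(\id+iJ)A^T=A'(\id+iJ)A'^T$. Then $\tilde A=\tilde A'u$ for a unitary $u=u_1-iu_2$ with $u_1,u_2$ real. This means $A=A'O$ for the passive matrix $O=\left(\begin{smallmatrix}u_1&u_2\\-u_2&u_1\end{smallmatrix}\right)$.

Now define $2n\times2(m+3n)$ matrices $A,A'$ by
\begin{align*}
A\hat x:=X\hat x_{\mathrm{in}}+X'\hat x_{\mathrm{anc}},\qquad
A'\hat x:=P^{1/2}\hat x_{\mathrm{out}}+(\gamma_\Phi-P)^{1/2}(\hat q_{n+1},\dots,\hat q_{3n})^T.
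\end{align*}
Here ``in'' denotes the first $m$ modes, ``anc'' the last $3n$ and ``out'' the first $n$. Since $P^{1/2}$ is symplectic and the $\hat q_j$ commute,
\begin{align*}
A(\id+iJ)A^T=\gamma_\Phi+iJ=A'(\id+iJ)A'^T.
\end{align*}
Hence $A=A'O$ for some passive $O$. In the Heisenberg picture, steps 3 and 2 take $e^{i\xi^T\hat x_{\mathrm{out}}}$ to $e^{i\xi^TA'\hat x}$, and $U_O$ takes this to $e^{i\xi^TA\hat x}$. The expectation of the latter in $\rho\otimes\proj0$ is $\tr(\rho\,e^{i\xi^TX\hat x})e^{-\xi^TY\xi/4}$ for every input $\rho$, which is \eqref{eq:channel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $\K$ be the set of pure covariance matrices $Q$ of the output modes with $f(Q)\le Nc$. It is compact, and it is geodesically convex by Lemma \ref{lem:geo}. By Lemma \ref{lem:branch}, $\sigma\in\mathcal S(\K)$. Proposition \ref{prop:key} and Theorem \ref{thm:add} give
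\begin{align*}
\Fid(\rho_\gamma^{\otimes N},\sigma)\le e^{-E(\gamma^{\oplus N},Nc)}=e^{-NE(\gamma,c)}.
\end{align*}
For equality, let $(P,Q)$ attain $E(\gamma,c)$. Prepare each of $N$ copies of $\rho_{\gamma-P+Q}$ by applying $U_{Q^{1/2}}$ to the vacuum and displacing at random. This costs $Nf(Q)\le Nc$, and the fidelity is multiplicative on tensor products.

(b) Use Proposition \ref{prop:circuit} with a $P$ that attains $G(\gamma_\Phi)$. Only $U_{P^{1/2}}$ needs squeezers, and it costs $f(P)$. For the converse, feed the vacuum into both channels. By (a), the outputs have fidelity at most $e^{-NE(\gamma_\Phi,c)}$. Now use Proposition \ref{prop:bounds} and the Fuchs--van de Graaf inequality $\frac12\|\rho-\sigma\|_1\ge1-\sqrt{\Fid(\rho,\sigma)}$.

(c) By \eqref{eq:mix}, the catalyst is a randomly displaced $\psi_{Q_0}$ with $f(Q_0)=G(\beta)$. Include this displacement in the record. By Lemma \ref{lem:branch}, the output is a mixture of states with covariance matrices $Q(\omega)$, so its covariance matrix $\Gamma$ satisfies $\Gamma\ge\mathbb E\,Q$. Note that $G$ is decreasing in the matrix order and that $G\le f$ on pure matrices. With \eqref{eq:addG} and Jensen's inequality for the continuous convex function $G$, we get
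\begin{align*}
NG(\gamma)+G(\beta)\le G(\Gamma)\le G(\mathbb E\,Q)\le\mathbb E\,f(Q)\le G(\beta)+\mathbb E\cost.
\end{align*}

(d) Prepare $\rho_\gamma^{\otimes N}$ exactly with probability $\varphi$, and the vacuum otherwise. This shows $c_N(\varphi)\le\varphi NG(\gamma)$ and settles the case $G(\gamma)=0$. Conversely, fix $0<c<G(\gamma)$ and consider an admissible protocol. Let $p$ be the probability that $\cost>Nc$, and split the output according to this event. We have $\sqrt{\Fid(\rho,\sigma)}=\tr(\sqrt\rho\,\sigma\sqrt\rho)^{1/2}$, and $\tr(A+A')^{1/2}\le\tr A^{1/2}+\tr A'^{1/2}$ for positive operators. Hence (a) gives
\begin{align*}
\sqrt\varphi\le e^{-NE(\gamma,c)/2}+\sqrt p.
\end{align*}
The mean cost is at least $Ncp$, and $E(\gamma,c)>0$. Therefore $\liminf_Nc_N(\varphi)/N\ge\varphi c$, and we let $c\uparrow G(\gamma)$.
\end{proof}

\subsection{Other squeezers and other prices}
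Since Proposition \ref{prop:key} allows any compact geodesically convex set, we can change the way squeezing is charged.

Let $\mathcal L$ be a finite nonempty library of nonzero active generators $A\in\pi(k)$, where $k$ may depend on $A$. Replace (O4) by the application of $e^{sA}$ to any $k$ modes at the price $|s|$. Call a finitely supported real sequence \emph{elementary} if it arises from some $r(e^{2A})$, $A\in\mathcal L$, by permuting entries and changing signs. Using finite sums, define
\begin{align*}
\|r\|_{\mathcal L}:=\inf\Big\{\sum_i|s_i|\ \Big|\ r=\sum_is_iw_i,\ w_i\text{ elementary}\Big\}.
\end{align*}

\begin{thm}\label{thm:library}
With the library $\mathcal L$, the infimum of the budgets that suffice to implement a Gaussian channel $\Phi$ exactly is
\begin{align*}
\min\{\|r(P)\|_{\mathcal L}\mid P\in\Pi(n),\ P\le\gamma_\Phi\}.
\end{align*}
If $\mathcal L$ consists of the symmetric two-mode squeezer, normalised so that $r(e^{2A})=(1,1,0,\dots)$, then $\|r\|_{\mathcal L}=\max\{\|r\|_\infty,\frac12\|r\|_1\}$.
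\end{thm}
\begin{proof}
Every unit vector is a multiple of a difference of two elementary sequences, so $\|\cdot\|_{\mathcal L}$ is finite. It also dominates a positive multiple of $\|\cdot\|_1$. It is thus a norm that is invariant under permutations and sign changes. By Ky Fan's dominance theorem \cite{Bhatia}, it is monotone under $\prec_w$ on decreasing nonnegative sequences.

By \eqref{eq:horn}, Lemma \ref{lem:branch} therefore holds with $\|r(\cdot)\|_{\mathcal L}$ in place of $f$. The set $\K:=\{Q\in\Pi(n)\mid\|r(Q)\|_{\mathcal L}\le c\}$ is compact, and it is geodesically convex by Lemma \ref{lem:geo}. If the budget $c$ suffices, then $\rho_{\gamma_\Phi}\in\mathcal S(\K)$. Proposition \ref{prop:key} gives $E_\K(\gamma_\Phi)=0$, so by \eqref{eq:D} some pure $P\le\gamma_\Phi$ lies in $\K$.

Conversely, by Proposition \ref{prop:circuit} and the Euler decomposition it suffices to implement $\diag(e^r,e^{-r})$ for $r=r(P)$. Write $r=\sum_is_iw_i$, and append vacuum modes to cover the supports of the $w_i$. Mode permutations and phase shifts by $\pi/2$ are passive. Hence $\diag(e^{s_iw_i},e^{-s_iw_i})$ is a passive conjugate of some $e^{s_iA}$ and costs $|s_i|$. The product of these diagonal matrices is the required one.

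For the last claim, note that in every dimension $k\ge2$ the vectors $\pm e_i\pm e_j$, $i\ne j$, are the extreme points of $\{\|r\|_\infty\le1,\ \|r\|_1\le2\}$.
\end{proof}

Another model, proposed in \cite[Section 7.1]{ILW}, makes strong squeezing disproportionately expensive. Replace (O4) by the supply of a single-mode squeezed vacuum with parameter $s\ge0$ at the price $g(s)$. Here $g:[0,\infty)\to[0,\infty)$ is convex and strictly increasing with $g(0)=0$.

\begin{prop}
In this model, Theorem \ref{thm:add} and Theorem \ref{thm:main}(a) hold with $f$ replaced by $f_g(P):=\sum_jg(r_j(P))$ in the definitions of $G$ and $E$.
\end{prop}
\begin{proof}
The function $f_g$ is continuous, invariant under passive transformations and additive on direct sums, and its sublevel sets are compact. Since $g$ is convex and increasing, the majorisation in Lemma \ref{lem:geo} gives $f_g(P_t)\le(1-t)f_g(P_0)+tf_g(P_1)$. The last sentence of Lemma \ref{lem:branch} shows that $f_g(Q(\omega))\le\cost(\omega)$ for protocols without input. Finally, $\psi_Q$ can be prepared at the price $f_g(Q)$. The two proofs use no other properties of $f$.
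\end{proof}

\section{Calculating costs and fidelities}\label{sec:calc}
For one mode, $G(\gamma)=\max\{0,-\frac12\log\lambda_{\min}(\gamma)\}$. In general, $G$ is the value of a convex program \cite{ILW}, which now also computes the cost of any Gaussian channel. The optimal fidelity has a closed form on a class that includes all pure and all single-mode Gaussian states.

\begin{prop}
Let $\gamma$ be passively equivalent to $\gamma_1\oplus\dots\oplus\gamma_n$ with single-mode blocks, and let $0\le c\le G(\gamma)$. Choose $\theta\ge0$ with $\sum_j\max\{G(\gamma_j)-\theta,0\}=c$. Then the optimal fidelity for $N$ copies and budget $Nc$ is
\begin{align*}
\prod_{j=1}^n\big(\cosh\min\{G(\gamma_j),\theta\}\big)^{-N}.
\end{align*}
\end{prop}
\begin{proof}
Both $G$ and $E$ are invariant under passive transformations, and the bounds of Proposition \ref{prop:bounds} coincide for one mode. By Theorem \ref{thm:add}, $E(\gamma,c)$ is therefore the minimum of $\sum_j\log\cosh t_j$ subject to $0\le t_j\le G(\gamma_j)$ and $\sum_jt_j=G(\gamma)-c$. The point $t_j=\min\{G(\gamma_j),\theta\}$ satisfies the Karush--Kuhn--Tucker conditions of this convex problem.
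\end{proof}

As an example of a channel, take a squeezer with parameter $s\ge0$ followed by loss with transmissivity $\eta<1$. Then $X=\sqrt\eta\,\diag(e^s,e^{-s})$ and $Y=(1-\eta)\id$. The direct implementation costs $s$, whereas the optimal one costs
\begin{align*}
-\tfrac12\log(1-\eta+\eta e^{-2s})\le-\tfrac12\log(1-\eta),
\end{align*}
which stays bounded as $s\to\infty$.

\section{Discussion and open questions}\label{sec:disc}
\subsection{Comparison to existing results}
The measure $G$, the use of the Cayley transform and the interlacing argument for measurements are due to \cite{ILW}. Theorems \ref{thm:cont}, \ref{thm:add} and \ref{thm:library} answer the first, second and fifth questions of that paper.

Geometric means of covariance matrices were used for entanglement in \cite{Lami17,MW,GA1}, and our convexity and additivity proofs adapt that technique. The closest precedent for Proposition \ref{prop:key} is \cite{GA2}. There, the closest separable state to a Gaussian state is shown to have the form $\rho_{\gamma-P+Q}$, by means of a Gaussian operator obtained from a supporting hyperplane. Those results concern Schmidt coefficients, which local squeezing leaves unchanged, so they do not determine squeezing costs. Our addition is the explicit operator $B$ with property \eqref{eq:Bpsi} and the comparison of derivatives in the fifth step. Together they handle every compact geodesically convex set. The fourth step is a form of the easy half of Alberti's variational formula for the fidelity \cite{Alberti}.

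For $c=0$, our results show that the closest mixture of coherent states to a multimode Gaussian state can be chosen Gaussian. For one mode, the optimum within the Gaussian family was computed in \cite{MMS}.

It is known that phase-insensitive amplification needs only linear optics, homodyne detection and feed-forward \cite{Josse}, and that similar circuits turn squeezed ancillas into squeezing operations \cite{FMA}. Proposition \ref{prop:circuit} gives an optimal feed-forward circuit for every Gaussian channel. In particular, a Gaussian channel needs no squeezing exactly when its output on the vacuum is classical. Every classicality-preserving Gaussian channel in the sense of \cite{Lami18} can therefore be built from the operations regarded as free in \cite{Yadin}. The norm in Theorem \ref{thm:library} is modelled on time-optimal control with free fast rotations \cite{KBG}.

\subsection{Open questions}
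\begin{enumerate}
\item For channels below their cost we have only a bound on the error. What is the exact optimal worst-case fidelity?
\item Our converse relies on Gaussian measurements and Gaussian catalysts. What changes if photon counting or non-Gaussian catalysts are free?
\item We have not found a closed formula for $G$ on general mixed states, which was also asked for in \cite{ILW}. Is there one?
\end{enumerate}

\end{document}
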